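\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\DMR}{{\mathcal{DMR}}}
\newcommand{\simq}{\sim_{\Q}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\title[Dual complexes of Calabi--Yau pairs]{A short proof of the Koll\'ar--Xu theorem on dual complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
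Koll\'ar and Xu proved that the dual complex of a log Calabi--Yau pair has no rational cohomology in intermediate degrees and that its fundamental group is controlled by the smooth locus. The hard step is to find a crepant model whose boundary is positive over a base dominated by all strata. We obtain such a model by minimizing an Iitaka dimension and then running one minimal model program with scaling. The canonical bundle formula and the tower of Mori fiber spaces are not needed.
\end{abstract}

\maketitle

We work over $\C$. By a {\it logCY pair} we mean a log canonical pair $(X,\Delta)$ with $X$ proper, $\Delta$ an effective $\Q$-divisor and $K_X+\Delta\simq 0$. The way its log canonical places meet is recorded by a finite cell complex.

\begin{defn}\label{dual.defn}
Let $D=\bigcup D_i$ be a simple normal crossing (snc) divisor, or the coefficient 1 part of a dlt boundary. Its {\it strata} are the irreducible components of the intersections $D_{i_0}\cap\dots\cap D_{i_r}$. The {\it dual complex} $\D(D)$ has one $r$-simplex for each such component, and the faces of this simplex correspond to the larger strata.

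For a log canonical pair, take a log resolution $g:W\to X$, write $K_W+\Delta_W=g^*(K_X+\Delta)$ and set $\DMR(X,\Delta):=\D(\Delta_W^{=1})$. Up to PL-homeomorphism this depends only on the crepant birational class of the pair, and for a dlt pair it is $\D(\Delta^{=1})$; see \cite[Prop.~11]{dFKX}.
\end{defn}

Our purpose is to give a new proof of the following.

\begin{thm}[{\cite[Thm.~2]{KX}}]\label{main.thm}
Let $(X,\Delta)$ be a logCY pair, set $\D:=\DMR(X,\Delta)$ and suppose that $\dim\D\geq 2$.
\begin{enumerate}
\item All maximal cells of $\D$ have the same dimension.
\item $H^i(\D,\Q)=0$ whenever $0<i<\dim\D$.
\item The group $\pi_1(\D)$ is naturally a quotient of $\pi_1(X^{\sm})$.
\item Its profinite completion $\hat\pi_1(\D)$ is finite.
\item The covering space of $\D$ with group $\hat\pi_1(\D)$ is $\DMR(\tilde X,\tilde\Delta)$ for a quasi-\'etale cover $(\tilde X,\tilde\Delta)\to(X,\Delta)$.
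\end{enumerate}
\end{thm}

Here quasi-\'etale means finite and \'etale in codimension 1. The overall plan, to make the boundary positive and then use vanishing and Lefschetz theorems, is that of Koll\'ar and Xu. The difficulty lies in the first half, for which we prove the following variant of \cite[Thm.~49]{KX}.

\begin{thm}\label{model.thm}
Let $(X,\Delta)$ be a projective, $\Q$-factorial, dlt logCY pair. There are a crepant birational pair $(Y,\Delta_Y)$ of the same kind, a morphism $q:Y\to Z$ with connected fibers onto a normal projective variety, a very ample divisor $H$ on $Z$ and an effective Cartier divisor $G$ with support $D:=\Delta_Y^{=1}$ such that
\begin{enumerate}
\item each stratum of $D$ maps onto $Z$,
\item $|G+q^*H|$ is base point free and contracts only curves contained in $D$, and
\item $Y\map X$ restricts to an open embedding of $Y\setminus D$.
\end{enumerate}
\end{thm}

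In \cite{KX} the fibration is assembled from successive Mori fiber spaces. At each stage the pair is transferred to the base by the canonical bundle formula, a minimal model program (MMP) is run there, and its steps are lifted to the total space using the theorems of Birkar and Hacon--Xu on log canonical pairs. Filipazzi and Svaldi \cite{FS} extended the construction to generalized pairs; see also \cite[Thm.~2.29]{FFMP} and \cite[Thm.~4.1]{MM}. These versions rest on the canonical bundle formula for generalized pairs.

We never work on the base. Among the pseudo-effective divisors of the form
$$
(\text{ample})-(\text{supported on the boundary})
$$
we choose one of smallest Iitaka dimension. A few lines show that all log canonical places dominate the base of its Iitaka fibration, and its minimal model gives $Y$. The only MMP involved is that of \cite{BCHM}.

The second half also becomes shorter. The divisor $D$ is the preimage of a linear space of codimension $\dim Z+1$, so one application of the Lefschetz theorem proves (3) and (5) for every $Z$. Part (1) follows from the proof of (2). Thus we also dispense with $\PP^1$-links, rationally connected fibrations and the collapsing theorem of \cite{dFKX}. As in \cite{KX}, part (4) needs a finiteness theorem from \cite{Xu}.

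Section \ref{sec.models} lists the birational tools. Theorem \ref{main.thm} is derived from Theorem \ref{model.thm} in Sections \ref{sec.homology}--\ref{sec.pi1}, and Theorem \ref{model.thm} is proved in Section \ref{sec.construction}. No result of \cite{KX} is assumed.

\section{Crepant models}\label{sec.models}

\begin{defn}
Given a logCY pair $(X,\Delta)$, fix a rational $m$-canonical form $\omega$ with divisor $-m\Delta$. A {\it model} is a normal proper variety $Y$ with function field $\C(X)$. Set
$$
\Delta_Y:=-\tfrac1m\ddiv_Y\omega\quad\text{and}\quad D_Y:=\Delta_Y^{=1}.
$$
All the pairs $(Y,\Delta_Y)$ are crepant birational to each other. An {\it lc place} is an irreducible component of some $D_Y$, viewed as a valuation of $\C(X)$. We call $Y$ a {\it dlt model} if it is projective and $\Q$-factorial, $\Delta_Y\geq 0$ and $(Y,\Delta_Y)$ is dlt.
\end{defn}

\begin{say}[Dlt pairs]\label{dlt.say}
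We use two standard facts.

(\ref{dlt.say}.1) If $(Y,\Delta_Y)$ is dlt, then its lc centers are the strata of $D_Y$, the pair is snc at their generic points, and every intersection of components of $D_Y$ is normal. Adjunction makes each component $P\subset D_Y$ a dlt logCY pair whose strata are the strata of $D_Y$ properly contained in $P$. See \cite[4.16, 4.19]{Kol}.

(\ref{dlt.say}.2) Let $Y$ be a projective model with $\Delta_Y\geq0$. It has a {\it dlt modification}, that is, a morphism $\pi:Y'\to Y$ from a dlt model whose exceptional divisors are lc places. One can require a given lc place to be a divisor on $Y'$ \cite[1.38]{Kol}. If $Y$ is $\Q$-factorial, the exceptional locus is the support of an effective exceptional divisor $F$ such that $-F$ is $\pi$-ample \cite[2.62--63]{KM}. If moreover $(Y,\Delta_Y)$ is klt outside $D_Y$, it follows that
$$
D_{Y'}=\pi^{-1}(D_Y)\quad\text{and}\quad Y'\setminus D_{Y'}\cong Y\setminus D_Y.
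$$
\end{say}

\begin{say}[Klt pairs with big boundary]\label{bchm.say}
Let $Y$ be projective and $\Q$-factorial. The following statements about $\Q$-divisors are in \cite[1.1.5, 1.4.2, 3.9.2]{BCHM}.

(\ref{bchm.say}.1) Suppose that $(Y,\Theta)$ is klt and $\Theta$ is big. If $K_Y+\Theta$ is nef, it is semi-ample. If it is pseudo-effective, its MMP with scaling of an ample divisor ends with a minimal model. Hence the divisors contracted are exactly those in the stable base locus of $K_Y+\Theta$.

(\ref{bchm.say}.2) If $(Y,B)$ and $(Y,B')$ are klt and $A$ is ample, then the $t\in[0,1]$ for which $K_Y+A+(1-t)B+tB'$ is pseudo-effective form a closed interval, possibly empty, with rational endpoints.
\end{say}

Theorem \ref{main.thm} allows $X$ to be non-projective, so we need a small extension of (\ref{dlt.say}.2).

\begin{lem}\label{proj.lem}
Every logCY pair $(X,\Delta)$ has a dlt model whose prime divisors are those of $X$ together with finitely many lc places.
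\end{lem}

\begin{proof}
Take a log resolution $g:W\to X$ with $W$ projective, and a general very ample divisor $A$ on $W$. Let $F\geq0$ be the exceptional divisor such that every exceptional prime divisor has coefficient 1 in $\Delta_W+F$. For $0<\epsilon\ll1$ the pair $(W,\Delta_W+F+\epsilon A)$ is dlt, with log canonical class $F+\epsilon A$.

The stable base locus of $F+\epsilon A$ is contained in $\supp F$; we check that equality holds. Given a component $P$ of $F$, choose an affine open set of $X$ meeting $g(P)$ and a regular function $h\neq0$ on it that vanishes along $g(A)$. If $\ddiv u+m(F+\epsilon A)\geq0$ with $m$ sufficiently divisible, then $uh^{m\epsilon}$ is regular on this open set. Thus, for $\epsilon$ small independently of $m$ and $u$,
$$
\ord_Pu\geq-m\epsilon\ord_Ph>-m\coeff_PF.
$$

As $A$ is ample, $\Delta_W+F+\epsilon A$ is $\Q$-linearly equivalent to a big klt boundary. By (\ref{bchm.say}.1) the MMP contracts exactly the components of $F$. It preserves the dlt property, so its end product is the required model.
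\end{proof}

\begin{say}[Notation for Sections \ref{sec.homology}--\ref{sec.pi1}]\label{notation.say}
Let $(X,\Delta)$ be a logCY pair of dimension $n$ with nonempty dual complex. Let $X_0$ be the model given by Lemma \ref{proj.lem}, and apply Theorem \ref{model.thm} to it to get $Y,D,G,H$ and $q:Y\to Z$. We identify $\D=\DMR(X,\Delta)$ with $\D(D)$ and set $k:=\dim Z$ and $V:=Y\setminus D$. By (\ref{model.thm}.1) all strata have dimension at least $k$, so
$$
\dim\D\leq n-k-1.\eqno{(\ref{notation.say}.1)}
$$
By (\ref{model.thm}.2), $G$ is nef and big over $Z$.
\end{say}

\section{Rational homology}\label{sec.homology}

We prove (\ref{main.thm}.2) in a form that includes connectedness. The use of weights follows Hacking's argument for affine varieties \cite[Sec.~3]{Hac}.

\begin{prop}\label{homology.prop}
For every logCY pair, $\tilde H_i(\D,\Q)=0$ if $0\leq i<\dim\D$.
\end{prop}

\begin{proof}
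Take a projective log resolution $g:W\to Y$ that is an isomorphism over the generic points of the strata \cite[10.45]{Kol}, and let $E:=g^{-1}(D)$, a reduced snc divisor. Birational transform of strata embeds $\D$ into $\D(E)$.

This embedding has a retraction. For each component $E_j$ choose a component $D_{a(j)}\supset g(E_j)$. A component of $\bigcap_{j\in J}E_j$ maps into a unique component of $\bigcap_{j\in J}D_{a(j)}$, and we map the first simplex linearly to the second by $j\mapsto a(j)$. These maps agree on faces and give the identity on $\D$. So it suffices to prove that $\tilde H_i(\D(E),\C)=0$.

Deligne's theory \cite[3.2]{Del}, see also \cite[Thm.~3.1]{Hac}, gives
\begin{align*}
\operatorname{Gr}^W_{2n}H^{2n-1-i}(W\setminus E,\C)&\cong\tilde H_i(\D(E),\C),\\
\operatorname{Gr}_F^{n}H^{2n-1-i}(W\setminus E,\C)&\cong H^{n-1-i}\bigl(W,\OO_W(K_W+E)\bigr).
\end{align*}
The first space has Hodge type $(n,n)$, so it vanishes if the second does.

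For $0<\epsilon\ll1$, the divisor $\epsilon g^*G$ is nef and big over $Z$, has snc support and rounds up to $E$. By Kawamata--Viehweg vanishing \cite[1-2-3]{KMM}, $\OO_W(K_W+E)$ has no higher direct images on $Z$. Hence it has no cohomology in degrees greater than $k$. Finally $n-1-i>k$ by (\ref{notation.say}.1).
\end{proof}

\begin{say}[Proof of (\ref{main.thm}.1)]
We show by induction on the dimension that the minimal strata of a projective dlt logCY pair all have the same dimension; the induction is modeled on \cite[4.40]{Kol}. This is clear if the dual complex is empty or 0-dimensional. Otherwise the complex is connected by Proposition \ref{homology.prop}. For each component $P$ of the reduced boundary, the minimal strata contained in $P$ have a common dimension $d(P)$, by (\ref{dlt.say}.1) and induction. Two components that meet share a minimal stratum. Thus $d(P)$ does not depend on $P$. \qed
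\end{say}

\section{Fundamental groups and covers}\label{sec.pi1}

In this section $\dim\D\geq2$. Covers are transported first from $\D$ to $D$, then to an open set containing $D\cup Y^{\sm}$, and then to $X$. The first step is well known.

\begin{say}[From the dual complex to the boundary]\label{cover.say}
For $x\in D$ let $\sigma_x$ be the closed simplex of the smallest stratum through $x$. Given a covering space $\tilde\D\to\D$, set
$$
\tilde D:=\{(x,\tilde\sigma): x\in D,\ \tilde\sigma\subset\tilde\D\text{ is a lift of }\sigma_x\}.
$$
If $y$ is near $x$ then $\sigma_y$ is a face of $\sigma_x$, so their lifts correspond bijectively. These bijections make $\tilde D\to D$ a covering space. It is trivial over each stratum, with one sheet for each lift of the simplex of that stratum. So $\tilde D$ has dual complex $\tilde\D$, and it is connected if $\tilde\D$ is.

Applied to the universal cover, this gives a surjection $\pi_1(D)\onto\pi_1(\D)$ that kills every loop contained in a single component of $D$.
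\end{say}

\begin{say}[Topological tools]\label{top.say}
We need the following results.

(\ref{top.say}.1) Let $U$ be a smooth connected variety of dimension $n$, not necessarily proper, and $f:U\to\PP^m$ a morphism with finite fibers. Let $\Lambda\subset\PP^m$ be any linear subspace of codimension $c$ and $\Lambda_\delta$ its open $\delta$-neighborhood in the Fubini--Study metric. For $0<\delta\ll1$, the map $\pi_i(f^{-1}\Lambda_\delta)\to\pi_i(U)$ is bijective for $i<n-c$. See \cite[Part II, 1.1]{GM}.

(\ref{top.say}.2) If $\Omega$ is a connected normal complex space and $S\subsetneq\Omega$ is a closed analytic subset, then $\pi_1(\Omega\setminus S)\to\pi_1(\Omega)$ is onto \cite[0.7]{FL}. A normal finite branched cover of $\Omega$ is determined by its restriction to $\Omega\setminus S$, and finite covering spaces of algebraic varieties are algebraic \cite[XII.5]{SGA}.

(\ref{top.say}.3) If $(T,B)$ is a projective klt pair and $-(K_T+B)$ is ample, then $\hat\pi_1(T^{\sm})$ is finite \cite[Thm.~2]{Xu}. By Kodaira's lemma it is enough that $-(K_T+B)$ be nef and big.
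\end{say}

\begin{prop}\label{lef.prop}
There is a connected Euclidean open set $\Omega\subset Y$, containing $D\cup Y^{\sm}$, such that $\pi_1(D)\to\pi_1(\Omega)$ is an isomorphism.
\end{prop}

\begin{proof}
Choose sections $t_0,\dots,t_k$ of $\OO_Z(H)$ without common zeros, and a section $s$ of $\OO_Y(G)$ with divisor $G$. Extend the list $s\cdot q^*t_0,\dots,s\cdot q^*t_k$ to a spanning set of $H^0(Y,\OO_Y(G+q^*H))$. The resulting morphism $f:Y\to\PP^m$ has finite fibers on $V$ by (\ref{model.thm}.2), and
$$
D=f^{-1}(\Lambda)\quad\text{where}\quad\Lambda:=(x_0=\dots=x_k=0).
$$
Set $N:=f^{-1}(\Lambda_\delta)$ with $0<\delta\ll1$. This is a small semi-algebraic neighborhood of the compact set $D$, so $D\subset N$ is a homotopy equivalence \cite{Dur}.

By (\ref{notation.say}.1), $n-(k+1)\geq2$. Hence (\ref{top.say}.1), applied to $V^{\sm}$, says that $N\cap V^{\sm}$ is connected and $\pi_1(N\cap V^{\sm})\cong\pi_1(V^{\sm})$. For $\Omega:=N\cup V^{\sm}$, van Kampen's theorem gives $\pi_1(\Omega)\cong\pi_1(N)\cong\pi_1(D)$.
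\end{proof}

\begin{say}[Proof of (\ref{main.thm}.3)]\label{pf3.say}
Every prime divisor of $X$ appears on $X_0$. So there is an open set $X^\circ\subset X^{\sm}$, with complement of codimension at least 2, on which $X\map X_0$ is an open embedding and $\psi:X\map Y$ is a morphism.

If $x\in X^\circ$ and $\psi(x)\in V$, then the open embedding $V\subset X_0$ of (\ref{model.thm}.3) identifies $\psi(x)$ with $x$, so $\psi(x)$ is a smooth point. Therefore $\psi(X^\circ)\subset D\cup V^{\sm}\subset\Omega$, and we get
$$
\rho:\ \pi_1(X^{\sm})\cong\pi_1(X^\circ)\stackrel{\psi_*}{\longrightarrow}\pi_1(\Omega)\cong\pi_1(D)\onto\pi_1(\D).
$$
Since $\psi$ is an isomorphism over a dense Zariski open subset of $V^{\sm}$, the map $\psi_*$ is onto by (\ref{top.say}.2). Independence of the choices is checked in Paragraph \ref{natural.say}. \qed
\end{say}

\begin{say}[Proof of (\ref{main.thm}.4)]\label{pf4.say}
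For $0<\epsilon\ll1$ the pair $(Y,\Delta_Y-\epsilon G)$ is klt, and $-(K_Y+\Delta_Y-\epsilon G)\simq\epsilon G$ is nef and big over $Z$. By (\ref{top.say}.3), $\hat\pi_1(Y_z^{\sm})$ is finite for a general fiber $Y_z$.

Choose a smooth dense open set $Z^\circ\subset Z$ over which $Y^\circ:=Y^{\sm}\cap q^{-1}(Z^\circ)$ is a topological fiber bundle with fiber $Y_z^{\sm}$ \cite[5.1]{Ver}. By (\ref{top.say}.2), $\pi_1(Y^\circ)$ maps onto $\pi_1(\Omega)$, hence onto $\Gamma:=\pi_1(\D)$. The homotopy sequence of the bundle shows that the image $\Gamma_0\subset\Gamma$ of $\pi_1(Y_z^{\sm})$ is normal, and gives a surjection $\pi_1(Z^\circ)\onto\Gamma/\Gamma_0$.

Let $P$ be a component of $D$. It meets $Y^{\sm}$ and dominates $Z$, so $P\cap Y^\circ$ contains a finite \'etale cover of a dense open subset of $Z^\circ$. Thus the image of $\pi_1(P\cap Y^\circ)$ has finite index in $\pi_1(Z^\circ)$. On the other hand, loops in $P$ are trivial in $\Gamma$ by Paragraph \ref{cover.say}. So $\Gamma/\Gamma_0$ is finite. As $\hat\Gamma_0$ is finite, so is $\hat\Gamma$. \qed
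\end{say}

\begin{say}[Proof of (\ref{main.thm}.5)]\label{pf5.say}
Let $\tilde\D\to\D$ be any finite connected cover. By Proposition \ref{lef.prop}, the cover $\tilde D\to D$ of Paragraph \ref{cover.say} extends to a cover $\tilde\Omega\to\Omega$. By (\ref{top.say}.2) its restriction to $Y^{\sm}$ is connected and algebraic, so it defines a finite extension of $\C(X)$. Let $\tilde X$ and $\tilde Y$ be the normalizations of $X$ and $Y$ in this field.

Again by (\ref{top.say}.2), $\tilde Y$ agrees with $\tilde\Omega$ over $\Omega$, and $\tilde X$ agrees with $\psi^*\tilde\Omega$ over $X^\circ$. So both covers are quasi-\'etale. The pull-backs $(\tilde X,\tilde\Delta)$ and $(\tilde Y,\Delta_{\tilde Y})$ are logCY pairs \cite[5.20]{KM}. They are crepant birational, since both boundaries are defined by the pull-back of $\omega$.

The lc centers of $(\tilde Y,\Delta_{\tilde Y})$ map onto strata of $D$, and the cover is \'etale along $D$. So this pair is dlt, with reduced boundary $\tilde D$. We conclude that
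$$
\DMR(\tilde X,\tilde\Delta)=\D(\tilde D)=\tilde\D.\eqno{\qed}
$$
\end{say}

\begin{say}[Naturality]\label{natural.say}
Call a quasi-\'etale cover of $X$ {\it split} if every lc place splits completely in its function field. A compositum of split covers is split. The cover $\tilde X$ in (\ref{main.thm}.5) is split, because every lc place has its center in a component of $D$, and $\tilde\Omega\to\Omega$ is trivial over that component. We claim that $\tilde X$ is the largest split cover.

Let $X'\to X$ be split of degree $d$, and let $Y'\to Y$ be the normalization in $\C(X')$. Each prime divisor of $Y$ is an lc place or a divisor of $X$. By purity, $Y'\to Y$ is \'etale over $Y^{\sm}$, so $(Y',\Delta_{Y'})$ is dlt. A component $P\subset D$ is normal, hence its preimage is a union of $d$ copies of $P$. If two of them met, their intersection would contain a stratum. The generic point of this stratum lies over the snc locus, where the preimage of $P$ is smooth, which is absurd. So the copies are disjoint and $\D(D_{Y'})\to\D$ is a covering space of degree $d$. It is connected by Proposition \ref{homology.prop}. Thus $d\leq|\hat\pi_1(\D)|$, and the claim follows.

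So $\pi_1(X^{\sm})\to\hat\pi_1(\D)$ involves no choices: it is the action by deck transformations on the dual complex of the largest split cover. The same then holds for $\rho$. Indeed, Braun \cite[Thm.~2]{Bra} proved that $\pi_1(T^{\sm})$ itself is finite in (\ref{top.say}.3), and with this input Paragraph \ref{pf4.say} shows that $\pi_1(\D)=\hat\pi_1(\D)$. We use his theorem only for this last remark.
\end{say}

\section{Construction of the positive model}\label{sec.construction}

We now prove Theorem \ref{model.thm}, using only Paragraphs \ref{dlt.say} and \ref{bchm.say}. Thus $(X,\Delta)$ is projective, $\Q$-factorial and dlt. Proposition \ref{min.prop} finds the function field of $Z$, and Paragraph \ref{model.pf} turns it into a fibration.

\begin{defn}
A $\Q$-divisor $L$ on a dlt model $Y$ is {\it admissible} if it is pseudo-effective and $L=A-G$ for $\Q$-divisors $A$ and $G$ such that $A$ is ample, $G\geq0$ and $\supp G=D_Y$. For instance, $A-D_Y$ is admissible if $A$ is sufficiently ample.

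Let $\C(L)\subset\C(X)$ be the field of ratios $s/s'$, where $s$ and $s'\neq 0$ are sections of the same Cartier multiple of $L$. Its transcendence degree is the Iitaka dimension $\kappa(L)$.
\end{defn}

The Calabi--Yau condition makes admissible divisors adjoint.

\begin{lem}\label{adm.lem}
Let $L=A-G$ be admissible on $Y$.
\begin{enumerate}
\item A positive multiple of $L$ is $\Q$-linearly equivalent to $K_Y+\Theta$, with $(Y,\Theta)$ klt and $\Theta$ big. In particular $\kappa(L)\geq0$.
\item For each component $P\subset D_Y$, the largest $t$ such that $L-tP$ is pseudo-effective is rational.
\item If $\pi:Y'\to Y$ is a dlt modification, then $\pi^*L$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<\epsilon\ll1$ the pair $(Y,\Delta_Y-\epsilon G)$ is klt, because $\supp G$ contains all lc centers. Moreover
$$
\epsilon L\simq K_Y+(\Delta_Y-\epsilon G)+\epsilon A.
$$
Choosing a general effective representative of $A$ and using (\ref{bchm.say}.1) gives (1). For (2), fix an integer $c>0$ such that $L-cP$ is not pseudo-effective, take $\epsilon$ small and apply (\ref{bchm.say}.2) to the boundaries $\Delta_Y-\epsilon G$ and $\Delta_Y-\epsilon(G+cP)$ and the ample divisor $\epsilon A$. For (3), take $F$ as in (\ref{dlt.say}.2) and write
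$\pi^*L=(\pi^*A-\delta F)-(\pi^*G-\delta F)$ with $0<\delta\ll1$.
\end{proof}

The next statement is the main point of the paper.

\begin{prop}\label{min.prop}
Among all admissible divisors on all dlt modifications of $X$, choose $L$ with $\kappa(L)$ minimal. Then $\ord_P$ is trivial on $\C(L)$ for every lc place $P$.
\end{prop}

\begin{proof}
Pulling back to a further dlt modification does not change $\C(L)$. By (\ref{dlt.say}.2) and (\ref{adm.lem}.3), we may thus assume that $P$ is a divisor on the variety carrying $L$. Let $t\geq0$ be maximal such that $L':=L-tP$ is pseudo-effective. By (\ref{adm.lem}.2), $L'$ is admissible, so $\kappa(L')\geq0$.

No nonzero section of a Cartier multiple $mL'$ vanishes along $P$, for otherwise $L'-\frac1mP$ would be pseudo-effective. Hence $\ord_P$ is trivial on $\C(L')$.

Since $L'\leq L$, we have $\C(L')\subset\C(L)$, and this extension is algebraic because $\kappa(L)$ is minimal. A valuation that is trivial on a field is trivial on each of its algebraic extensions.
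\end{proof}

\begin{say}[Proof of Theorem \ref{model.thm}]\label{model.pf}
Let $L_1=A_1-G_1$ be the divisor given by Proposition \ref{min.prop}, on a dlt modification $X_1\to X$. By (\ref{adm.lem}.1) and (\ref{bchm.say}.1), we can run the $L_1$-MMP with scaling of $A_1$ and obtain
$$
X_1\map X_2\map\cdots\map X_r.
$$
Write $L_i,A_i,G_i$ for the push-forwards, so that $\supp G_i=D_{X_i}$. Set $V_i:=X_i\setminus D_{X_i}$.

\medskip
{\it Step 1: $V_r$ is an open subset of $X\setminus D_X$.} (Compare \cite[Lem.~55]{KX}.) The ray $R$ contracted on $X_i$ satisfies $L_i\cdot R<0$ and $(L_i+\lambda_iA_i)\cdot R=0$ for some $\lambda_i>0$. Hence $A_i\cdot R>0$ and
$$
G_i\cdot R=(A_i-L_i)\cdot R>0.
$$
If the step is a flip, then $G_{i+1}$ is negative on the flipped curves, so they lie in its support. If it is a divisorial contraction $c$ with exceptional divisor $E$, then $c^*G_{i+1}=G_i+aE$ with $a>0$, because $E\cdot R<0$. So $c(E)\subset\supp G_{i+1}$. In both cases the inverse of the step embeds $V_{i+1}$ as an open subset of $V_i$. Finally $V_1\cong X\setminus D_X$ by (\ref{dlt.say}.2).

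\medskip
{\it Step 2: positivity.} The divisor $L_r$ is nef. So is $L_r+\lambda A_r$ for some $\lambda>0$: take $\lambda=\lambda_{r-1}$ if $r>1$, and any $\lambda$ if $r=1$. Fix a rational $0<\epsilon\ll1$. Then
$$
L_r\quad\text{and}\quad M:=L_r+\epsilon A_r=(1+\epsilon)L_r+\epsilon G_r
$$
are nef. Each is proportional to the log canonical class of a klt pair with big boundary, so both are semi-ample by (\ref{bchm.say}.1).

Suppose that $M\cdot C=0$ for an irreducible curve $C\not\subset D_{X_r}$. The numbers $L_r\cdot C$ and $G_r\cdot C$ are nonnegative, hence both are 0. So $C$ is a complete curve in $V_r$ with $A_r\cdot C=0$. By Step 1, $A_r|_{V_r}$ is the restriction of the ample divisor $A_1$, a contradiction.

\medskip
{\it Step 3: conclusion.} Let $\pi:Y\to X_r$ be a dlt modification. The variety $X_r$ is $\Q$-factorial and its pair is klt on $V_r$ by Step 1. So (\ref{dlt.say}.2) gives $D_Y=\supp\pi^*G_r$ and $Y\setminus D_Y\cong V_r$. This proves (\ref{model.thm}.3).

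Let $q:Y\to Z$ be the fibration defined by the semi-ample divisor $\pi^*L_r$. For sufficiently large and divisible $m$, set $G:=m\epsilon\,\pi^*G_r$ and write $m(1+\epsilon)\pi^*L_r\sim q^*H$ with $H$ very ample. Then $G+q^*H\sim m\pi^*M$, and (\ref{model.thm}.2) follows from Step 2.

The MMP preserves the sections of divisible multiples of $L_1$, so $\C(Z)=\C(L_1)$. A stratum $S$ of $D_Y$ is the center of an lc place $P$. If $q(S)\neq Z$, then any nonzero element of the maximal ideal of $\OO_{Z,q(S)}$ has positive order along $P$, contrary to Proposition \ref{min.prop}. This proves (\ref{model.thm}.1). \qed
\end{say}

\section{An example}

\begin{exmp}
To make all strata horizontal, it is not enough to subtract boundary divisors of $X$ as far as possible. Take $X=\PP^1\times\PP^1$ and $\Delta=C_1+C_2$, where the $C_i$ are general curves of type $(1,1)$. With $A$ of type $(2,1)$ and $G=\frac12\Delta$, the divisor $L=A-G$ is the class of a ruling. No positive multiple of either $C_i$ can be subtracted from $L$ within the pseudo-effective cone. Both curves dominate the base of the ruling, but their two intersection points do not.

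Blow up one of these points, with exceptional curve $P$. The threshold in the proof of Proposition \ref{min.prop} is $t=1$, and $L-P$ is the class of a $(-1)$-curve, the birational transform of the fiber through the point. The Iitaka dimension has dropped to 0. The MMP contracts this curve, and we end with $Y={\mathbb F}_1$, an ample triangle $D$ and $Z$ a point.
\end{exmp}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Bra21]{Bra} L.~Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. \textbf{226} (2021), 845--896.

\bibitem[Del71]{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[dFKX17]{dFKX} T.~de~Fernex, J.~Koll\'ar and C.~Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. \textbf{74} (2017), 103--129.

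\bibitem[Dur83]{Dur} A.~H.~Durfee, \emph{Neighborhoods of algebraic sets}, Trans. Amer. Math. Soc. \textbf{276} (1983), 517--530.

\bibitem[FFMP22]{FFMP} F.~Figueroa, S.~Filipazzi, J.~Moraga and J.~Peng, \emph{Complements and coregularity of Fano varieties}, arXiv:2211.09187.

\bibitem[FL81]{FL} W.~Fulton and R.~Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. \textbf{862}, Springer, 1981, 26--92.

\bibitem[FS23]{FS} S.~Filipazzi and R.~Svaldi, \emph{On the connectedness principle and dual complexes for generalized pairs}, Forum Math. Sigma \textbf{11} (2023); arXiv:2010.08018.

\bibitem[GM88]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[Hac08]{Hac} P.~Hacking, \emph{The homology of tropical varieties}, Collect. Math. \textbf{59} (2008), 263--273.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

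\bibitem[KMM87]{KMM} Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

\bibitem[Kol13]{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[KX16]{KX} J.~Koll\'ar and C.~Xu, \emph{The dual complex of Calabi--Yau pairs}, Invent. Math. \textbf{205} (2016), 527--557; arXiv:1503.08320.

\bibitem[MM24]{MM} M.~Mauri and J.~Moraga, \emph{Birational complexity and dual complexes}, arXiv:2402.10136.

\bibitem[SGA1]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Ver76]{Ver} J.-L.~Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. \textbf{36} (1976), 295--312.

\bibitem[Xu14]{Xu} C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. \textbf{150} (2014), 409--414.

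\end{thebibliography}

\end{document}
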